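\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{notation}{Notation and conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\qh}{\mathsf{qh}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\lex}{\mathsf{lex}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\begin{document}
\title{Quasi-hereditary structures on tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

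\begin{abstract}
Over an algebraically closed field, a tensor product of two quasi-hereditary algebras is quasi-hereditary. We prove the converse, with no assumption on the order of the simple modules. More precisely, each quasi-hereditary structure on $A\otimes B$ induces a family of such structures on $A$ and another one on $B$. If $B$ has exactly one quasi-hereditary structure, we show that the poset of quasi-hereditary structures on $A\otimes B$ is a Cartesian power of that of $A$. If $A$ and $B$ are monomial, we determine all the structures on $A\otimes B$ in terms of the increasing and decreasing relations of the two factors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Highest weight categories were defined by Cline, Parshall and Scott in \cite{CPS}. Those with finitely many weights are the module categories of quasi-hereditary algebras. The definition involves a partial order on the simple modules, and two admissible orders are identified when they produce the same standard and costandard modules. The resulting classes are the \emph{quasi-hereditary structures} on the algebra $A$. They form a finite poset $\qh(A)$, introduced by Flores, Kimura and Rognerud in \cite{FKR}.

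The two extreme cases are well understood. Dlab and Ringel \cite{DR89} showed that all total orders are admissible exactly when $A$ is hereditary. Coulembier \cite{Cou} showed that a simple preserving duality leaves room for at most one structure. Between these extremes, $\qh(A)$ has been computed for particular families. For instance, a linearly oriented quiver of type $\mathbb{A}$ gives a Tamari lattice \cite{FKR}.

This article is concerned with tensor products. Let $A$ and $B$ be split algebras, with simple modules indexed by $I$ and $J$. If both are quasi-hereditary, then so is $A\otimes B$, as was observed by Wiedemann \cite{Wie}. One may use the product order on $I\times J$. Two questions remain.
\begin{enumerate}
\item If $A\otimes B$ is quasi-hereditary for some order, are $A$ and $B$ quasi-hereditary?
\item Which structures does $A\otimes B$ have besides the product ones?
\end{enumerate}
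We are not aware of an earlier answer to either question. The closest results that we know are the description of quasi-hereditary monomial algebras by Green and Schroll \cite{GS}, and a recent theorem of Tsukamoto \cite{Tsu}. The latter identifies the standardly stratified structures on a class of algebras containing $\kk[x]/(x^m)\otimes \kk Q$ with the quasi-hereditary structures on $\kk Q$.

Quasi-heredity is in general lost on passing to a factor algebra or to an algebra of the form $eAe$. Moreover, the standard $A\otimes B$-modules need not be tensor products (Example~\ref{exa-square}). Nevertheless, the first question has a positive answer. We call $I\times\{j\}$ a \emph{column} and $\{i\}\times J$ a \emph{row} of $I\times J$. In Section~\ref{sec-slices} we prove the following result.

\begin{thm}[Theorem \ref{thm-slices}, Corollary \ref{cor-iff}]\label{intro-1}
Let $A$ and $B$ be split algebras. Every quasi-hereditary order for $A\otimes B$ restricts to a quasi-hereditary order for $A$ on each column, and to one for $B$ on each row. Consequently, $A\otimes B$ is quasi-hereditary if and only if $A$ and $B$ are.
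\end{thm}

For the descent from $A\otimes B$ to $A$, it is enough that $B$ has one simple module whose endomorphism ring is the ground field.

For the second question we use the \emph{decreasing} and \emph{increasing} relations $\Dec$ and $\Inc$ of \cite{FKR}. They record the composition factors of the standard and of the costandard modules, and they generate the smallest order in a given structure. In Section~\ref{sec-constant} this allows us to classify the structures whose rows all agree, with the following consequence.

\begin{thm}[Theorem \ref{thm-constant}, Corollary \ref{cor-power}]
Let $A$ and $B$ be split algebras, and assume that $B$ has exactly one quasi-hereditary structure. Then restriction to the columns is an isomorphism of posets
\[
\qh(A\otimes B)\longrightarrow \prod_{j\in J}\qh(A).
\]
\end{thm}

This applies when $B$ is a Schur algebra or a block of category $\mathcal{O}$. It also shows that $A\otimes B$ has exactly one structure if and only if both factors do.

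In general, rows and columns constrain each other. In Section~\ref{sec-monomial} we find a constraint which couples the increasing relations of one factor with the decreasing relations of the other. For monomial algebras, and in particular for path algebras, it is the only one. We write $\unlhd^j$ and $\unlhd_i$ for the restrictions of an order $\unlhd$ to the column of $j$ and to the row of $i$.

\begin{thm}[Theorem \ref{thm-monomial}]\label{intro-3}
Let $A$ and $B$ be monomial algebras. A total order $\unlhd$ on $I\times J$ is quasi-hereditary for $A\otimes B$ if and only if all the orders $\unlhd^j$ and $\unlhd_i$ are quasi-hereditary, and $(u,v)\unlhd(i,j)$ holds in each of the following two cases:
\begin{enumerate}
\item $(u,i)\in\Inc(\unlhd^j)$ and $(v,j)\in\Dec(\unlhd_i)$,
\item $(u,i)\in\Dec(\unlhd^j)$ and $(v,j)\in\Inc(\unlhd_i)$.
\end{enumerate}
\end{thm}

Proposition~\ref{pro-equivalent} says when two such orders give the same structure. For arbitrary pairs of algebras we do not obtain a full answer to the second question: the conditions of Theorem~\ref{intro-3} are always necessary, but Example~\ref{exa-insufficient} shows that they are not always sufficient.

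\begin{notation}
We fix a field $\kk$ and write $\otimes=\otimes_\kk$ and $D=\Hom_\kk(-,\kk)$. Algebras are non-zero and finite dimensional over $\kk$, and modules are finite dimensional right modules. An algebra is \emph{split} if each of its simple modules has endomorphism ring $\kk$. This is automatic when $\kk$ is algebraically closed. The ideal generated by a set $X$ is written $\ideal{X}$. Paths are composed from left to right.
\end{notation}

\section{Preliminaries}
We collect here the known facts that our proofs rely on.

\subsection{Quasi-hereditary orders}
Let $A$ be an algebra with simple modules $S(i)$ for $i\in I$. We choose primitive idempotents $e_i$ such that $P(i)=e_iA$ is a projective cover of $S(i)$. For $F\subseteq I$ we put
\[
A_F=A/\ideal{e_u\mid u\notin F}.
\]
The $A_F$-modules are the $A$-modules whose composition factors are all indexed by elements of $F$.

Let $\unlhd$ be a partial order on $I$, with strict part $\lhd$, and let $F(i)=\{u\in I\mid u\unlhd i\}$. The \emph{standard} and \emph{costandard} modules are
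\[
\Delta(i)=e_iA_{F(i)},\qquad \nabla(i)=D(A_{F(i)}e_i).
\]
We write $\mcF(\Delta)$ for the class of modules filtered by standard modules.

\begin{dfn}
The order $\unlhd$ is \emph{quasi-hereditary} for $A$ if, for every $i$, we have $[\Delta(i):S(i)]=1$ and the kernel of $P(i)\to\Delta(i)$ is filtered by modules $\Delta(u)$ with $i\lhd u$. The algebra $A$ is \emph{quasi-hereditary} if it has such an order.
\end{dfn}

For a quasi-hereditary order we have
\begin{equation}\label{eq-orth}
\Ext^1_A(\Delta(u),\nabla(i))=0,\qquad
\Hom_A(\Delta(u),\nabla(i))\cong
\begin{cases}\End_A(S(i))&\text{if }u=i,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
see \cite{DR92}. In particular, $\Delta(u)$ occurs in a standard filtration of $P(i)$ only if $S(i)$ is a composition factor of $\nabla(u)$.

We call an idempotent $e$ of an algebra $R$ a \emph{heredity idempotent} if $eRe$ is a division ring and the multiplication map $Re\otimes_{eRe}eR\to R$ is injective. The next lemma is the description of quasi-hereditary algebras by heredity chains.

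\begin{lem}[{\cite[Theorem 3.6]{CPS}, \cite[Statement 7]{DR89}}]\label{lem-chain}
A total order on $I$ is quasi-hereditary if and only if $e_i$ is a heredity idempotent of $A_{F(i)}$ for every $i\in I$.
\end{lem}

\subsection{Increasing and decreasing relations}
Two quasi-hereditary orders are \emph{equivalent} if they have the same standard and costandard modules. The class $[\unlhd]$ of $\unlhd$ is a \emph{quasi-hereditary structure}. Following \cite{FKR}, we order the set $\qh(A)$ of these classes by
\[
[\unlhd]\preceq[\unlhd']\iff \mcF(\Delta')\subseteq\mcF(\Delta),
\]
and we attach to $\unlhd$ the relations
\[
\Dec(\unlhd)=\{(u,i)\mid e_iA_{F(i)}e_u\neq0\},\qquad
\Inc(\unlhd)=\{(u,i)\mid e_uA_{F(i)}e_i\neq0\}.
\]
A pair $(u,i)$ lies in the first set when $S(u)$ is a composition factor of $\Delta(i)$, and in the second when it is a composition factor of $\nabla(i)$. So both sets depend only on $[\unlhd]$.

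\begin{lem}[Flores--Kimura--Rognerud]\label{lem-minimal}
Let $\unlhd$ be a quasi-hereditary order. A partial order $\unlhd'$ is quasi-hereditary and equivalent to $\unlhd$ if and only if it contains $\Dec(\unlhd)\cup\Inc(\unlhd)$.
\end{lem}
\begin{proof}
The condition is necessary by the definition of the standard and costandard modules. Conversely, the transitive closure of $\Dec(\unlhd)\cup\Inc(\unlhd)$ and all its refinements have the same standard and costandard modules as $\unlhd$, by \cite[Lemmas 2.3, 2.5, 2.12 and Proposition 2.9]{FKR}. They are quasi-hereditary by the remark following \eqref{eq-orth}.
\end{proof}

This transitive closure is the minimal adapted order of \cite{FKR}, called the essential order in \cite{Cou}. Note that every structure is represented by a total order.

\section{Restriction to rows and columns}\label{sec-slices}
From now on, $A$ and $B$ are algebras with simple modules $S(i)$ for $i\in I$ and $T(j)$ for $j\in J$. The corresponding primitive idempotents are $e_i$ and $f_j$, and $C=A\otimes B$. Replacing $A$ and $B$ by their basic algebras changes $C$ by a Morita equivalence, so we assume that $A$ and $B$ are basic.

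\subsection{Retracts}
The following observation is the reason why heredity idempotents descend.

\begin{lem}\label{lem-retract}
Let $\iota\colon R'\to R$ and $\pi\colon R\to R'$ be multiplicative linear maps between algebras such that $\pi\iota=\mathrm{id}$. Let $e'\in R'$ be an idempotent. If $e=\iota(e')$ is a heredity idempotent of $R$, then $e'$ is a heredity idempotent of $R'$.
\end{lem}
\begin{proof}
The ring $e'R'e'=\pi(eRe)$ is a non-zero quotient of a division ring, so it is a division ring. The maps $\iota$ and $\pi$ induce maps
\[
R'e'\otimes_{e'R'e'}e'R'\longrightarrow Re\otimes_{eRe}eR\longrightarrow R'e'\otimes_{e'R'e'}e'R'
\]
whose composite is the identity. The first one is thus injective. It sends the kernel of the multiplication map of $R'$ into that of $R$, which is zero.
\end{proof}

Let $j\in J$ satisfy $\End_B(T(j))=\kk$. Since $B$ is basic, $T(j)$ is given by a homomorphism $\chi_j\colon B\to\kk$, and $\chi_j(f_j)=1$. The $C$-modules $S(i)\otimes T(j)$ are simple and pairwise non-isomorphic. We label them by the pairs $(i,j)$ and call this set of labels the \emph{column} of $j$. The algebra $e_iAe_i\otimes f_jBf_j$ is local, because $f_jBf_j$ is local with residue field $\kk$. Hence $e_i\otimes f_j$ is a primitive idempotent with label $(i,j)$.

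\begin{lem}\label{lem-embedding}
Let $F$ be a set of labels of simple $C$-modules and let $F^j=\{i\in I\mid (i,j)\in F\}$. The assignments $a\mapsto a\otimes f_j$ and $a\otimes b\mapsto\chi_j(b)a$ induce multiplicative maps
\[
A_{F^j}\xrightarrow{\ \iota\ }C_F\xrightarrow{\ \pi\ }A_{F^j}
\]
such that $\pi\iota=\mathrm{id}$.
\end{lem}
\begin{proof}
If $u\notin F^j$, then $e_u\otimes f_j$ vanishes in $C_F$. So $\iota$ is well defined. The second assignment makes $A_{F^j}$ into a $C$-module whose composition factors have the labels $(u,j)$ with $u\in F^j$. This is a $C_F$-module, so $\pi$ is well defined. Finally, $\pi\iota=\mathrm{id}$ since $\chi_j(f_j)=1$.
\end{proof}

\subsection{The induced structures}
For a partial order $\unlhd$ on the simple $C$-modules, we define an order on $I$ by setting $u\unlhd^j i$ when $(u,j)\unlhd(i,j)$.

\begin{thm}\label{thm-slices}
Let $j\in J$ satisfy $\End_B(T(j))=\kk$, and let $\unlhd$ be a quasi-hereditary order for $A\otimes B$. Then $\unlhd^j$ is a quasi-hereditary order for $A$, and $[\unlhd^j]$ depends only on $[\unlhd]$.
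\end{thm}
\begin{proof}
Assume first that $\unlhd$ is total. Fix $i\in I$ and let $F$ be the set of labels $y$ with $y\unlhd(i,j)$. Then $F^j=\{u\mid u\unlhd^j i\}$. By Lemma~\ref{lem-chain}, $e_i\otimes f_j$ is a heredity idempotent of $C_F$. By Lemmas~\ref{lem-retract} and~\ref{lem-embedding}, $e_i$ is a heredity idempotent of $A_{F^j}$. As $i$ was arbitrary, $\unlhd^j$ is quasi-hereditary.

The injection $\iota$ sends $e_iA_{F^j}e_u$ into $(e_i\otimes f_j)C_F(e_u\otimes f_j)$. Therefore $(u,i)\in\Dec(\unlhd^j)$ implies $((u,j),(i,j))\in\Dec(\unlhd)$, and the same holds for $\Inc$. Now let $\unlhd'$ be any partial order in the class $[\unlhd]$. It contains $\Dec(\unlhd)\cup\Inc(\unlhd)$, so its restriction to the column of $j$ contains $\Dec(\unlhd^j)\cup\Inc(\unlhd^j)$. By Lemma~\ref{lem-minimal}, this restriction is quasi-hereditary and equivalent to $\unlhd^j$. Since every class contains a total order, both assertions follow.
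\end{proof}

For the rest of the article, $A$ and $B$ are split. The simple $C$-modules are then labelled by $I\times J$, and we write $e_x=e_i\otimes f_j$ for $x=(i,j)$. We set $v\unlhd_i j$ when $(i,v)\unlhd(i,j)$. By Theorem~\ref{thm-slices} and its symmetric version, a structure $[\unlhd]$ on $C$ has well defined \emph{columns} $[\unlhd^j]\in\qh(A)$ and \emph{rows} $[\unlhd_i]\in\qh(B)$.

\section{Structures with constant rows}\label{sec-constant}
In this section we show that, once all the rows are required to be equal, the columns can be chosen freely and determine the structure.

\subsection{Lexicographic orders}
Let $\tau\in\qh(B)$, and let $\sigma=(\sigma^j)_{j\in J}$ be a family of elements of $\qh(A)$. We write $\Delta_\tau,\nabla_\tau$ and $\Delta_{\sigma^j},\nabla_{\sigma^j}$ for their standard and costandard modules. Choose total orders $\leq$ in $\tau$ and $\leq^j$ in $\sigma^j$, and define a total order on $I\times J$ by
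\begin{equation}\label{eq-lex}
(u,v)\unlhd(i,j)\iff v<j,\ \text{ or }\ v=j\text{ and }u\leq^j i.
\end{equation}

\begin{pro}\label{pro-lex}
The order \eqref{eq-lex} is quasi-hereditary for $A\otimes B$, and
\begin{equation}\label{eq-lex-modules}
\Delta(i,j)\cong\Delta_{\sigma^j}(i)\otimes\Delta_\tau(j),\qquad
\nabla(i,j)\cong\nabla_{\sigma^j}(i)\otimes\nabla_\tau(j).
\end{equation}
\end{pro}
\begin{proof}
Fix $x=(i,j)$ and let $F=F(x)$. Put
\[
B'=B/\ideal{f_v\mid v>j},\quad H=B'f_jB',\quad K=\ideal{e_u\mid u>^j i}\subseteq A,\quad A'=A/K.
\]
The labels outside $F$ are the pairs $(u,v)$ with $v>j$ and the pairs $(u,j)$ with $u>^j i$. Hence
\[
C_F=(A\otimes B')/(K\otimes H).
\]
Since $f_jH=f_jB'$ and $Hf_j=B'f_j$, we obtain
\[
e_xC_F=e_iA'\otimes f_jB',\qquad C_Fe_x=A'e_i\otimes B'f_j.
\]
This gives \eqref{eq-lex-modules}. By Lemma~\ref{lem-chain} we have $e_iA'e_i=\kk$ and $f_jB'f_j=\kk$, so $e_xC_Fe_x=\kk$. By the same lemma, the multiplication maps $A'e_i\otimes e_iA'\to A'$ and $B'f_j\otimes f_jB'\to H$ are injective. The multiplication map $C_Fe_x\otimes e_xC_F\to C_F$ is their tensor product followed by the inclusion
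\[
A'\otimes H=(A\otimes H)/(K\otimes H)\subseteq C_F.
\]
So it is injective, and Lemma~\ref{lem-chain} completes the proof.
\end{proof}

By \eqref{eq-lex-modules}, the class of the order \eqref{eq-lex} depends only on $\sigma$ and $\tau$. We denote it by $\lex(\sigma,\tau)$. Its columns are the $\sigma^j$, and each of its rows is $\tau$. When the family $\sigma$ is constant, Lemma~\ref{lem-minimal} shows that this class contains the product order, and we call it a \emph{product structure}.

\begin{cor}\label{cor-iff}
The algebra $A\otimes B$ is quasi-hereditary if and only if $A$ and $B$ are quasi-hereditary.
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm-slices} and Proposition~\ref{pro-lex}.
\end{proof}

\subsection{Classification}

\begin{thm}\label{thm-constant}
Let $\tau\in\qh(B)$. The map $\sigma\mapsto\lex(\sigma,\tau)$ is an isomorphism from the poset $\prod_{j\in J}\qh(A)$ onto the full subposet of $\qh(A\otimes B)$ formed by the structures all of whose rows are $\tau$. Its inverse takes a structure to the family of its columns.
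\end{thm}
\begin{proof}
The map is injective, since $\sigma$ is the family of columns of $\lex(\sigma,\tau)$.

Let $\unlhd$ be a quasi-hereditary order for $C$ with $[\unlhd_u]=\tau$ for all $u\in I$, and put $\sigma^j=[\unlhd^j]$. Let $((u,v),(i,j))$ be a decreasing relation of $\lex(\sigma,\tau)$. By \eqref{eq-lex-modules} we have $(u,i)\in\Dec(\unlhd^j)$ and $(v,j)\in\Dec(\tau)=\Dec(\unlhd_u)$. Hence
\[
(u,v)\unlhd(u,j)\unlhd(i,j).
\]
The same argument applies to the increasing relations. By Lemma~\ref{lem-minimal}, $[\unlhd]=\lex(\sigma,\tau)$. This proves surjectivity.

It remains to compare the partial orders. Assume that $\sigma^j\preceq\rho^j$ for all $j$. Tensoring a $\Delta_{\sigma^j}$-filtration of $\Delta_{\rho^j}(i)$ with $\Delta_\tau(j)$ shows that $\lex(\sigma,\tau)\preceq\lex(\rho,\tau)$.

Conversely, assume that $\lex(\sigma,\tau)\preceq\lex(\rho,\tau)$ and fix $(i,j)$. The module $M=\Delta_{\rho^j}(i)\otimes\Delta_\tau(j)$ has a filtration with factors of the form $\Delta_{\sigma^v}(u)\otimes\Delta_\tau(v)$. Consider the functor
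\[
G=D\Hom_B(-,\nabla_\tau(j))
\]
from $C$-modules to $A$-modules. By \eqref{eq-orth}, it preserves the short exact sequences whose terms lie in $\mcF(\Delta_\tau)$ as $B$-modules. Moreover, for an $A$-module $N$, the module $G(N\otimes\Delta_\tau(v))$ is isomorphic to $N$ if $v=j$ and is zero otherwise. Applying $G$ to the filtration of $M$, we find that $\Delta_{\rho^j}(i)\in\mcF(\Delta_{\sigma^j})$. Thus $\sigma^j\preceq\rho^j$.
\end{proof}

\begin{cor}\label{cor-power}
If $B$ has exactly one quasi-hereditary structure, then taking columns is an isomorphism of posets $\qh(A\otimes B)\to\prod_{j\in J}\qh(A)$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm-slices}, every row of every structure on $A\otimes B$ is the unique element of $\qh(B)$. So Theorem~\ref{thm-constant} applies.
\end{proof}

\begin{cor}
The following statements hold.
\begin{enumerate}
\item $A\otimes B$ has exactly one quasi-hereditary structure if and only if $A$ and $B$ both do.
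\item Assume that $A$ and $B$ are quasi-hereditary and that $|I|,|J|\geq2$. Then all the structures on $A\otimes B$ are product structures if and only if $A$ and $B$ each have exactly one structure.
\end{enumerate}
\end{cor}
\begin{proof}
Let $a=|\qh(A)|$ and $b=|\qh(B)|$. There are $ab$ product structures. Theorem~\ref{thm-constant} and its symmetric version give
\[
|\qh(A\otimes B)|\geq\max\{a^{|J|}b,\ ab^{|I|}\}.
\]
Both assertions follow from this inequality and Corollaries~\ref{cor-iff} and~\ref{cor-power}.
\end{proof}

\begin{exa}
Let $\kk$ be algebraically closed, and let $B$ be a quasi-hereditary algebra with $r$ simple modules and a simple preserving duality. It has exactly one structure by \cite[Theorem 2.1.1]{Cou}. Let $\Lambda_n$ be the path algebra of $1\to2\to\dots\to n$. Then $\qh(\Lambda_n)$ is the Tamari lattice on binary trees with $n$ vertices \cite[Corollary 4.8]{FKR}, and $\Lambda_n\otimes B$ is the algebra of upper triangular $n\times n$ matrices over $B$. Its quasi-hereditary structures therefore form a product of $r$ Tamari lattices, and their number is
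\[
\left(\frac{1}{n+1}\binom{2n}{n}\right)^{r}.
\]
\end{exa}

\section{Tensor products of monomial algebras}\label{sec-monomial}
We now allow both the rows and the columns to vary.

\subsection{A necessary condition}

\begin{dfn}\label{dfn-compatible}
A total order $\unlhd$ on $I\times J$ is \emph{compatible} if all the orders $\unlhd^j$ are quasi-hereditary for $A$, all the orders $\unlhd_i$ are quasi-hereditary for $B$, and $(u,v)\unlhd(i,j)$ holds in each of the following two cases:
\begin{enumerate}
\item $(u,i)\in\Inc(\unlhd^j)$ and $(v,j)\in\Dec(\unlhd_i)$,
\item $(u,i)\in\Dec(\unlhd^j)$ and $(v,j)\in\Inc(\unlhd_i)$.
\end{enumerate}
\end{dfn}

For $F\subseteq I\times J$ we put $F_i=\{v\in J\mid(i,v)\in F\}$.

\begin{pro}\label{pro-necessary}
Every total order which is quasi-hereditary for $A\otimes B$ is compatible.
\end{pro}
\begin{proof}
The rows and columns are quasi-hereditary by Theorem~\ref{thm-slices}. Exchanging $A$ and $B$ exchanges the two cases of Definition~\ref{dfn-compatible}, so we only treat the first one.

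Let $x=(i,j)$ and $F=F(x)$. Choose $a\in e_uAe_i$ and $b\in f_jBf_v$ with non-zero images in $A_{F^j}$ and $B_{F_i}$. By Lemma~\ref{lem-embedding} and its symmetric version, the elements $a\otimes f_j\in C_Fe_x$ and $e_i\otimes b\in e_xC_F$ are non-zero. Since $e_x$ is a heredity idempotent of $C_F$, their product $a\otimes b$ is non-zero in $C_F$. On the other hand,
\[
a\otimes b=(e_u\otimes b)(e_u\otimes f_v)(a\otimes f_v).
\]
So $e_u\otimes f_v$ is non-zero in $C_F$, that is, $(u,v)\in F$.
\end{proof}

\subsection{The monomial case}
In this subsection $A$ and $B$ are \emph{monomial}: each is the quotient of a path algebra by an admissible ideal generated by paths. For a path $p$, let $V(p)$ be the set of its vertices, including its endpoints. The elements $p\otimes q$, where $p$ and $q$ are non-zero paths of $A$ and $B$, form a basis of $C$. We call $V(p)\times V(q)$ the \emph{rectangle} of $p\otimes q$.

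The ideal $\ideal{e_u\otimes f_v}=Ae_uA\otimes Bf_vB$ is spanned by the basis elements whose rectangle contains $(u,v)$. Hence, for every $F\subseteq I\times J$, the algebra $C_F$ has the basis
\begin{equation}\label{eq-basis}
\{p\otimes q\mid V(p)\times V(q)\subseteq F\}.
\end{equation}
In the same way, $A_{F^j}$ has a basis formed by the non-zero paths $p$ with $V(p)\subseteq F^j$, and likewise for $B_{F_i}$.

\begin{thm}\label{thm-monomial}
Let $A$ and $B$ be monomial algebras. A total order on $I\times J$ is quasi-hereditary for $A\otimes B$ if and only if it is compatible.
\end{thm}
\begin{proof}
One implication is Proposition~\ref{pro-necessary}. Let $\unlhd$ be compatible, $x=(i,j)$ and $F=F(x)$. By Lemma~\ref{lem-chain}, $e_i$ and $f_j$ are heredity idempotents of $A_{F^j}$ and $B_{F_i}$, and we have to show that $e_x$ is a heredity idempotent of $C_F$. We use repeatedly that if a rectangle $V(p)\times V(q)\subseteq F$ contains $x$, then $V(p)\subseteq F^j$ and $V(q)\subseteq F_i$.

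Let $p\otimes q$ be an element of \eqref{eq-basis} lying in $e_xC_Fe_x$. Then $p$ is a non-zero element of $e_iA_{F^j}e_i=\kk e_i$, so $p=e_i$. Similarly $q=f_j$. Hence $e_xC_Fe_x=\kk$.

Now let $p'\otimes q'\in C_Fe_x$ and $p''\otimes q''\in e_xC_F$ be elements of \eqref{eq-basis}. Since $e_i$ is a heredity idempotent of $A_{F^j}$, the path $p=p'p''$ is non-zero and determines the pair $(p',p'')$. Similarly, $q=q'q''$ is non-zero and determines $(q',q'')$. The rectangle of $p\otimes q$ is the union of the four sets
\begin{equation}\label{eq-four}
V(p')\times V(q'),\quad V(p'')\times V(q''),\quad V(p')\times V(q''),\quad V(p'')\times V(q').
\end{equation}
The first two lie in $F$ by assumption. If $u\in V(p')$, then the part of $p'$ from $u$ to $i$ is non-zero in $A_{F^j}$, so $(u,i)\in\Inc(\unlhd^j)$. If $v\in V(q'')$, then the part of $q''$ from $j$ to $v$ is non-zero in $B_{F_i}$, so $(v,j)\in\Dec(\unlhd_i)$. Thus the third set lies in $F$ by case (1) of Definition~\ref{dfn-compatible}. In the same way, the fourth one lies in $F$ by case (2).

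Therefore the multiplication map $C_Fe_x\otimes e_xC_F\to C_F$ sends distinct pairs of basis elements to distinct elements of the basis \eqref{eq-basis}. So it is injective.
\end{proof}

To finish the classification, we describe the equivalence classes.

\begin{pro}\label{pro-equivalent}
Let $A$ and $B$ be monomial algebras. Two compatible orders are equivalent if and only if every rectangle has the same greatest element for both of them.
\end{pro}
\begin{proof}
By \eqref{eq-basis}, $\Delta(x)$ is the quotient of $e_xC$ by the span of those basis elements whose rectangle does not have $x$ as its greatest element. The module $D\nabla(x)$ is obtained from $Ce_x$ in the same manner. So the condition is sufficient.

Conversely, let $\unlhd$ and $\unlhd'$ be equivalent, and let $x=(i,j)$ be the greatest element of $V(p)\times V(q)$ for $\unlhd$. Cut $p=p'p''$ at $i$ and $q=q'q''$ at $j$, and consider the sets \eqref{eq-four}. The first two consist of labels of composition factors of $\nabla(x)$ and of $\Delta(x)$. So their elements $y$ satisfy $y\unlhd'x$. As in the previous proof, the elements of the last two fall under cases (1) and (2) of Definition~\ref{dfn-compatible} for $\unlhd$. By Theorem~\ref{thm-slices}, the rows and columns of $\unlhd'$ have the same increasing and decreasing relations as those of $\unlhd$. Since $\unlhd'$ is compatible, these elements also satisfy $y\unlhd'x$.
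\end{proof}

\subsection{Examples}
For path algebras of acyclic quivers, the conditions on the individual rows and columns hold automatically \cite[Theorem 1]{DR89}. For the commutative grid $\Lambda_m\otimes\Lambda_n$, the rectangles are the products of intervals $[a,b]\times[c,d]$, and Theorem~\ref{thm-monomial} reads as follows. A total order is quasi-hereditary if and only if, whenever one of the corners $(a,d)$ and $(b,c)$ of a rectangle is the greatest element on both sides through it, it is also at least as large as the opposite corner.

\begin{exa}\label{exa-square}
Let $A=B=\Lambda_2$, so that $C$ is the commutative square with source $(1,1)$ and sink $(2,2)$. A total order fails to be quasi-hereditary exactly when $(1,2)$ and $(2,1)$ are its two largest elements.

A total order induces one of the $14$ acyclic orientations of the four sides. Twelve of these have a single maximal vertex, and each of them gives one structure by Proposition~\ref{pro-equivalent}. These are the structures with constant rows or constant columns, and four of them are product structures. The orientation in which $(1,2)$ and $(2,1)$ are both maximal is excluded. The one in which $(1,1)$ and $(2,2)$ are both maximal gives two structures, according to which of them is larger. Hence $|\qh(C)|=14$.

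The last two structures have the same rows and columns. When $(2,2)$ is the larger vertex, $\Delta(1,1)$ has dimension $3$, so it is not the tensor product of an $A$-module and a $B$-module.
\end{exa}

Our last example shows that Theorem~\ref{thm-monomial} can fail when one factor is not monomial.

\begin{exa}\label{exa-insufficient}
Let $A$ be given by the quiver with arrows $1\xrightarrow{\alpha}2\xrightarrow{\beta}4$ and $1\xrightarrow{\gamma}3\xrightarrow{\delta}4$ and the relation $\alpha\beta=\gamma\delta$. Let $B$ be the path algebra of $s\xrightarrow{\varepsilon}t$. Consider the total order
\[
(3,t)\rhd(2,s)\rhd(1,s)\rhd(1,t)\rhd(3,s)\rhd(2,t)\rhd(4,s)\rhd(4,t).
\]
Its columns are $2\rhd1\rhd3\rhd4$ and $3\rhd1\rhd2\rhd4$. They are quasi-hereditary by Example~\ref{exa-square}, and its rows are quasi-hereditary since $B$ is hereditary.

We check the two cases of Definition~\ref{dfn-compatible} at each label. There is nothing to check at the greatest element $(3,t)$. At $(2,s)$, the only larger label is $(3,t)$, and $S(3)$ is a composition factor of neither $e_2A$ nor $D(Ae_2)$. At each of the other six labels, the costandard modules of the row and of the column are both simple, so the two cases hold trivially. Hence the order is compatible.

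However, let $x=(2,s)$ and $F=F(x)$, so that $C_F=C/(Ae_3A\otimes Bf_tB)$. The elements $\alpha\otimes f_s\in C_Fe_x$ and $\beta\otimes\varepsilon\in e_xC_F$ are non-zero, while their product $\alpha\beta\otimes\varepsilon=\gamma\delta\otimes\varepsilon$ vanishes in $C_F$. By Lemma~\ref{lem-chain}, the order is not quasi-hereditary.
\end{exa}

\end{document}
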